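\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}

\title[Semi-commuting and commuting Toeplitz operators]{Semi-commuting and commuting Toeplitz operators on the Fock space in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when two Toeplitz operators with pluriharmonic symbols
semi-commute on the Fock space over $\C^n$. Let $f$ and $g$ be entire
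functions whose Toeplitz operators are defined on the reproducing
kernels. We prove that $T_fT_{\overline g}=T_{f\overline g}$ if and only
if every vector whose inner products with the periods of $g$ lie in
$2\pi i\Z$ is a period of $f$. No further growth condition is imposed.
We also describe the commuting pairs with pluriharmonic symbols of
exponential type in every dimension. This settles the several-variable
case left open by Bauer, Choe, and Koo. The main tools are a Fock norm
identity and a division formula at a generic value of the kernel
parameter.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Brown and Halmos \cite{BrownHalmos1964} showed in 1964 that Toeplitz
operators on the Hardy space of the circle satisfy
$T_\varphi T_\psi=T_{\varphi\psi}$ only if $\overline\varphi$ or $\psi$
is analytic. They also showed that $T_\varphi$ and $T_\psi$ commute only
if both symbols are analytic, both are co-analytic, or a nontrivial
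linear combination of them is constant. The same alternatives hold for
bounded harmonic symbols on the Bergman space of the disk, by Zheng
\cite{Zheng1989} and Axler and \v{C}u\v{c}kovi\'c
\cite{AxlerCuckovic1991}. Zheng \cite{Zheng1998} extended the commuting
theorem to pluriharmonic symbols on the ball.

Our setting is the Fock space $\mathcal F^2(\C^n)$ of entire functions
that are square integrable for
$$
d\mu(z)=\pi^{-n}e^{-|z|^2}\,dA(z),
$$
where $dA$ is Lebesgue measure. Put $z\cdot w=\sum_jz_jw_j$ and
$K_a(z)=e^{z\cdot\overline a}$. With $P$ the orthogonal projection of
$L^2(d\mu)$ onto this space, the Toeplitz and Hankel operators are
$T_\varphi h=P(\varphi h)$ and $H_\varphi h=(I-P)(\varphi h)$.
Here the classical alternatives fail. For $n=1$, the operator
$T_{e^{\overline z}}$ is translation by $1$, so it commutes with
multiplication by $e^{2\pi iz}$.

\begin{problem}\label{Q1}
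Let $n\ge1$. For which pluriharmonic symbols $\varphi,\psi$ do we have
$$
T_\varphi T_\psi=T_{\varphi\psi},
\qquad\text{respectively}\qquad
T_\varphi T_\psi=T_\psi T_\varphi,
$$
on $\mathcal F^2(\C^n)$?
\end{problem}

Bauer, Choe, and Koo \cite{Bauer2015} studied Problem \ref{Q1} for
symbols $f+\overline g$ with $f,g$ in the class $H(1)$ of entire
functions of exponential type. They reduced it to a fixed-point equation
for the Berezin transform and characterized the fixed points through
eigenfunctions of the Laplacian. For $n=1$ they went on to describe the
symbols. In particular, nonconstant $f,g\in H(1)$ with
$T_fT_{\overline g}=T_{f\overline g}$ are finite sums of exponentials
with matching frequencies. They left the several-variable case open.
Qin, Liu, and Huang \cite{QinLiuHuang2026} recently corrected the
commuting theorem of \cite{Bauer2015}, again for exponential type and
one variable. Related product questions are treated in
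\cite{Ma2019,Qin2023}.

We answer the first question in the class
$$
\mathcal A=\{f\in\mathcal O(\C^n):
fK_a\in\mathcal F^2(\C^n)\text{ for every }a\in\C^n\}.
$$
It consists of all entire symbols whose Toeplitz operators are defined
on the reproducing kernels. For $\varphi=f_1+\overline{g_1}$ and
$\psi=f_2+\overline{g_2}$ with $f_j,g_j\in\mathcal A$, we understand
$T_\varphi T_\psi$ and $T_{\varphi\psi}$ as the forms
$\langle T_\psi K_a,T_{\overline\varphi}K_b\rangle$ and
$\langle\psi K_a,\overline\varphi K_b\rangle$. For symbols of
exponential type, these are the matrix coefficients of the usual
operators. In this sense,
\begin{equation}\label{E1}
T_{\varphi\psi}-T_\varphi T_\psi
=H_{\overline{f_1}}^*H_{\overline{g_2}}
=T_{f_1\overline{g_2}}-T_{f_1}T_{\overline{g_2}}.
\end{equation}
The first question therefore concerns two entire functions. Write
$$
\begin{aligned}
\Per(g)&=\{c\in\C^n:g(\,\cdot+c)=g\},\\
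\Per(g)^\circ&=\{\ell\in\C^n:\ell\cdot\overline c\in2\pi i\Z
\text{ for every }c\in\Per(g)\}.
\end{aligned}
$$

\begin{theorem}\label{T1}
Let $n\ge1$ and $f,g\in\mathcal A$. The following are equivalent.
\begin{enumerate}
\item\label{T1a} $T_fT_{\overline g}=T_{f\overline g}$, that is,
$H_{\overline f}^*H_{\overline g}=0$.
\item\label{T1b} $\Per(g)^\circ\subseteq\Per(f)$.
\item\label{T1c} There are an invertible matrix $S$ and a splitting
$z=(z',z'',z''')\in\C^{n_1}\times\C^{n_2}\times\C^{n_3}$, with
$n_j\ge0$, such that
$$
f(Sz)=\sum_{k\in\Z^{n_2}}f_k(z')e^{2\pi ik\cdot z''},
\qquad
g\bigl((S^*)^{-1}z\bigr)=\sum_{k\in\Z^{n_2}}g_k(z''')e^{k\cdot z''},
$$
where $f_k,g_k$ are entire and the series converge locally uniformly.
\end{enumerate}
\end{theorem}

The class $\mathcal A$ contains functions of order two and positive
type, so Theorem \ref{T1} extends the earlier description also for
$n=1$.

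For the second question we keep the class $H(1)$ of
\cite{Bauer2015,QinLiuHuang2026}. For $x,y\in\C^2$, put
$\omega(x,y)=x_1\overline{y_2}-x_2\overline{y_1}$. For $k\in\Z$, define
a sesquilinear form on $(\C^2)^{n+1}$ by
$$
\Omega_k(x,y)=\sum_{j=1}^n\omega(x^j,y^j)-2\pi ik\,\omega(x^0,y^0).
$$
The first jet of $u\in H(1)^2$ is the map
$(u,\partial_1u,\ldots,\partial_nu):\C^n\to(\C^2)^{n+1}$.

\begin{theorem}\label{T2}
Let $n\ge1$, $\varphi=f_1+\overline{g_1}$, and
$\psi=f_2+\overline{g_2}$, where $f_j,g_j\in H(1)$. The following are
equivalent.
\begin{enumerate}
\item\label{T2a} $T_\varphi T_\psi=T_\psi T_\varphi$.
\item\label{T2b} There are finite families $(X_\alpha)$ and $(Y_\beta)$
of subspaces of $(\C^2)^{n+1}$ and integers $k_{\alpha\beta}$ with
$\Omega_{k_{\alpha\beta}}(X_\alpha,Y_\beta)=0$ for all $\alpha,\beta$,
and there are decompositions
$$
(f_1,f_2)=\sum_\alpha u_\alpha,\qquad
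(g_1,g_2)=\sum_\beta v_\beta,\qquad u_\alpha,v_\beta\in H(1)^2,
$$
such that the first jet of $u_\alpha$ takes values in $X_\alpha$ and
that of $v_\beta$ takes values in $Y_\beta$.
\end{enumerate}
\end{theorem}

Thus all commuting pairs come from finite-dimensional data. Once the
subspaces are chosen, the summands are independent of one another, and
each is an arbitrary solution of a first-order system with constant
coefficients.

Our starting point is the method of Liu, Qin, and Huang
\cite{LiuQinHuang2026} for finite zero products in one variable. They
keep the parameter $w$ of the kernel independent, which replaces
$T_{\overline g}$ by $G(w+D)$ with $G(w)=\overline{g(\overline w)}$, and
they obtain cancellation from a Fock norm identity. In the present
problem the same substitution gives the system
$$
G(w+D)f=G(w)f,\qquad w\in\C^n.
$$
Its exponential solutions correspond to the periods of $G$, and the task
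is to show that they account for all solutions. Such completeness fails
for general convolution systems in several variables
\cite{Gurevich1975}, and in the Fock space it can fail for a single
equation in one variable \cite{BelovBorichev2021}. In Section \ref{S3}
we derive a norm identity from Moyal's formula and use it to obtain a
large commuting family of operators on the solution space. In Section
\ref{S4} we substitute these operators in a weighted division formula of
the kind introduced by Berndtsson \cite{Berndtsson1983}, and we choose
$w$ generically. For integral formulas with operator arguments, see
\cite{Andersson1997}. Theorem \ref{T2} combines the eigenfunction
criterion of \cite{Bauer2015} with primary decomposition, in the manner
of \cite{Ehrenpreis1970}.

\section{Entire functions and Hankel products}\label{S2}

Write $e_w(z)=e^{z\cdot w}$, $\tau_cF=F(\,\cdot+c)$,
$F^*(z)=\overline{F(\overline z)}$, and $D_j=\partial_j$. The Fock norm
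is denoted by $\|\cdot\|$. For $R\ge0$, put
$$
p_R(F)=\sup_{z\in\C^n}|F(z)|e^{R|z|-|z|^2/2}.
$$
Apply the estimate $|h(z)|\le\|h\|e^{|z|^2/2}$ to $h=e_wF$ for finitely
many $w$. This shows that an entire function $F$ lies in $\mathcal A$
exactly when all $p_R(F)$ are finite. These norms make $\mathcal A$ a
Fr\'echet space, invariant under multiplication by polynomials and by
$e_w$. The triangle inequality gives
\begin{equation}\label{E2}
\|F\|\le Cp_1(F),\qquad
p_R(\tau_cF)\le e^{R|c|+3|c|^2/2}p_{R+|c|}(F).
\end{equation}
By \eqref{E2} and Cauchy's formula, $c\mapsto\tau_cF$ is a holomorphic
map into $\mathcal A$.

For $h,F\in\mathcal A$, define the symmetric pairing
$$
[h,F]=\int_{\C^n}h(a)F(\overline a)\,d\mu(a)=\langle h,F^*\rangle .
$$
The reproducing property gives $P(\overline{e_z}F^*)=(\tau_zF)^*$. We
may therefore set
\begin{equation}\label{E3}
(h(D)F)(z)=[e_zh,F]=[h,\tau_zF].
\end{equation}
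For a polynomial $h$ this is the usual differential operator, and
$e_c(D)=\tau_c$. Two applications of \eqref{E3} give
\begin{equation}\label{E4}
[e_zh,e_wF]=e^{z\cdot w}[\tau_wh,\tau_zF].
\end{equation}

\begin{lemma}\label{L1}
Let $f,g\in\mathcal A$ and $G=g^*$. Then
\begin{equation}\label{E5}
\langle H_{\overline g}K_{\overline w},H_{\overline f}K_z\rangle
=e^{z\cdot w}\bigl([\tau_wG,\tau_zf]-G(w)f(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
$\langle\overline gK_{\overline w},\overline fK_z\rangle=[e_zG,e_wf]$.
The projections of the two functions are $G(w)K_{\overline w}$ and
$\overline{f(z)}K_z$, whose inner product is $e^{z\cdot w}G(w)f(z)$.
Subtract and use \eqref{E4}.
\end{proof}

For $\Gamma\subseteq\C^n$, put
$\Gamma^\perp=\{\ell:\ell\cdot\gamma\in2\pi i\Z
\text{ for every }\gamma\in\Gamma\}$. Then
$\Per(g)^\circ=\Per(g^*)^\perp$.

\begin{lemma}\label{L2}
Let $G\in\mathcal A$ and $\Gamma=\Per(G)$, and let $V$ be the complex
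span of $\Gamma$. Then $G$ is a limit in $\mathcal A$ of finite sums of
functions $e_\ell G_0$, where $\ell\in\Gamma^\perp$ and
$G_0\in\mathcal A$ is invariant under translations by $V$. Moreover, a
linear automorphism of $\C^n$ maps $\Gamma$ onto a group of the form
$\C^{n_1}\times(2\pi i\Z)^{n_2}\times\{0\}$.
\end{lemma}

\begin{proof}
Let $V_0$ be the real span of the closed group $\Gamma$. Then
$V_0/\Gamma$ is a compact torus, and $v\mapsto\tau_vG$ is a continuous
map from it into $\mathcal A$. By Fej\'er's theorem, $G$ is a limit of
finite sums of functions $G_\chi\in\mathcal A$ with
$\tau_vG_\chi=\chi(v)G_\chi$ for $v\in V_0$, where $\chi$ is a character
of the torus. Differentiation gives
$v\cdot\nabla G_\chi=d\chi(v)G_\chi$. The left side is complex-linear
in $v$. Hence, if $G_\chi\ne0$, there is $\ell\in\C^n$ with
$v\cdot\nabla G_\chi=(\ell\cdot v)G_\chi$ for all $v\in V$. Thus
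$\ell\in\Gamma^\perp$, and $e_{-\ell}G_\chi$ is invariant under $V$.

The set $\Gamma^\perp$ contains the linear annihilator of $V$, so
$\Gamma^{\perp\perp}\subseteq V$. Every element of
$\Gamma^{\perp\perp}$ is therefore a period of each $e_\ell G_0$, and
hence of $G$. This proves $\Gamma=\Gamma^{\perp\perp}$. Choose a basis
$\ell_1,\ldots,\ell_m\in\Gamma^\perp$ of the complex span of
$\Gamma^\perp$. The surjection $a\mapsto(\ell_j\cdot a)_{j\le m}$ has
kernel contained in $\Gamma$ and maps $\Gamma$ onto a subgroup of
$(2\pi i\Z)^m$. Such a subgroup is generated by vectors that are
linearly independent over $\C$, which proves the last assertion.
\end{proof}

\section{A norm identity}\label{S3}

In this section and the next, we fix $G\in\mathcal A$ and put
$$
\Psi_w(a)=G(w+a)-G(w),\qquad
\mathcal X=\{F\in\mathcal A:\Psi_w(D)F=0\text{ for every }w\in\C^n\}.
$$
Thus $F\in\mathcal X$ means that
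\begin{equation}\label{E6}
[\tau_wG,\tau_zF]=G(w)F(z),\qquad z,w\in\C^n.
\end{equation}
The product of two functions in $\mathcal A$ need not lie in
$L^2(d\mu)$. Under \eqref{E6}, it does.

\begin{proposition}\label{P1}
For $F\in\mathcal X$ and $c,d\in\C^n$,
\begin{equation}\label{E7}
\int_{\C^n}|F(c+\overline a)G(d+a)|^2\,d\mu(a)
=\|\tau_cF\|^2\,\|\tau_dG\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Relation \eqref{E6} is preserved when $F$ and $G$ are translated
separately, so we may take $c=d=0$. We first show that \eqref{E6} also
holds for $\check G(a)=G(-a)$. Put
$$
m_G(\zeta)=F(\zeta)G(\overline\zeta)e^{-|\zeta|^2},\qquad
\widehat m(\xi)=\pi^{-n}\int_{\C^n}m(\zeta)
e^{\overline\zeta\cdot\xi-\zeta\cdot\overline\xi}\,dA(\zeta).
$$
The functions $m_G$ and $m_{\check G}$ are continuous and integrable.
By \eqref{E4},
$$
\widehat{m_G}(\xi)=[e_\xi G,e_{-\overline\xi}F]
=e^{-|\xi|^2}[\tau_{-\overline\xi}G,\tau_\xi F].
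$$
Both sides of \eqref{E6} are entire in $(z,w)$, so they are determined
by their values on $w=-\overline z$. Hence \eqref{E6} is equivalent to
$\widehat{m_G}=m_{\check G}$. By Fourier inversion, the transform
$m\mapsto\widehat m$ is its own inverse. We obtain
$\widehat{m_{\check G}}=m_G$, which is \eqref{E6} for $\check G$.

Let $W_\xi F=e^{-|\xi|^2/2}e_{-\overline\xi}\,\tau_\xi F$ be the unitary
Weyl operators. Moyal's formula \cite[Chapter 1]{Folland1989} states that
$$
\pi^{-n}\int_{\C^n}|\langle W_\xi F,h\rangle|^2\,dA(\xi)
=\|F\|^2\|h\|^2,\qquad F,h\in\mathcal F^2(\C^n).
$$
Take $h=\check G^*$. By \eqref{E3} and \eqref{E6} for $\check G$,
$$
\langle W_\xi F,h\rangle
=e^{-|\xi|^2/2}[\tau_{-\overline\xi}\check G,\tau_\xi F]
=e^{-|\xi|^2/2}G(\overline\xi)F(\xi).
$$
The substitution $a=\overline\xi$ proves \eqref{E7}.
\end{proof}

For $r>0$ and an entire function $h$, put
$$
M_r(a)=\max\Bigl\{1,\ \max_{|d|\le r}|G(a+d)|\Bigr\},\qquad
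|h|_r=\sup_{a\in\C^n}\frac{|h(a)|}{M_r(a)e^{r|a|}}.
$$
Let $\mathcal M_r$ be the Banach space on which $|\cdot|_r$ is finite,
and let $\mathcal M=\bigcup_r\mathcal M_r$. This is a subspace of
$\mathcal A$. It contains the constants and every $\Psi_w$, and it is
invariant under multiplication by polynomials and by $e_w$.

\begin{lemma}\label{L3}
For $h\in\mathcal M_r$, the operator $h(D)$ maps $\mathcal X$ into
itself, and
\begin{equation}\label{E8}
p_R(h(D)F)\le C_{r,R}\,|h|_r\,p_{R+r+1}(F),\qquad F\in\mathcal X.
\end{equation}
The operators $h(D)$, $h\in\mathcal M$, commute on $\mathcal X$. If
$h,k,hk\in\mathcal M$, then $k(D)h(D)=(hk)(D)$ on $\mathcal X$.
\end{lemma}

\begin{proof}
The integrand in \eqref{E7} is the squared modulus of an entire function
of $a$. Replace $d$ by $\overline c+d$ and evaluate that function at
$a=b-\overline c$. This gives
$$
|F(\overline b)G(b+d)|
\le e^{|b-\overline c|^2/2}\,\|\tau_cF\|\,\|\tau_{\overline c+d}G\|.
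$$
Choose $\overline c$ of length $R$ in the direction of $b$, and take the
maximum over $|d|\le r$. Together with \eqref{E2} and the definition of
$p_R$, we obtain
\begin{equation}\label{E9}
|F(\overline b)|M_r(b)\le C_{r,R}\,p_{R+1}(F)\,e^{|b|^2/2-R|b|}.
\end{equation}
Use \eqref{E9} with $R+r$ in place of $R$ in the integral $[e_zh,F]$.
Then
$$
|(h(D)F)(z)|\le C|h|_r\,p_{R+r+1}(F)\,e^{|z|^2/2}
\int_{\C^n}e^{-|a-\overline z|^2/2-R|a|}\,dA(a).
$$
The last integral is at most $C_Re^{-R|z|}$, which proves \eqref{E8}.
In particular, $h(D)F\in\mathcal A$.

By \eqref{E9}, the function $h(\overline\zeta)F(\zeta)$ belongs to
$L^2(d\mu)$, and its projection under $P$ is $h(D)F$. For
$k\in\mathcal M$, the function $(e_zk)^*$ belongs to the Fock space.
Consequently,
$$
(k(D)h(D)F)(z)=\langle h(D)F,(e_zk)^*\rangle
=\int_{\C^n}e^{a\cdot z}k(a)h(a)F(\overline a)\,d\mu(a).
$$
This proves commutativity and the product rule. Taking $k=\Psi_w$ gives
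$\Psi_w(D)h(D)F=h(D)\Psi_w(D)F=0$, so $h(D)F\in\mathcal X$.
\end{proof}

\section{A completeness lemma}\label{S4}

Suppose now that $G$ depends only on the first $m\ge1$ variables and
that $\partial_1G,\ldots,\partial_mG$ are linearly independent. We
identify $\C^m$ with $\C^m\times\{0\}\subseteq\C^n$, and we regard
functions on $\C^m$ as functions of the first $m$ variables. In this
section $b$ and $w$ range over $\C^m$. Let $\nu_0$ be Lebesgue measure
on the unit ball of $\C^m$, and put
$$
N_0(b)=\int|\Psi_w(b)|^2\,d\nu_0(w).
$$

\begin{lemma}\label{L4}
For all $r,\varepsilon>0$,
\begin{equation}\label{E10}
M_r(b)^2\le C_{r,\varepsilon}(1+N_0(b))e^{\varepsilon|b|^2}.
\end{equation}
There are entire functions $Q_1,\ldots,Q_m$ on $\C^m\times\C^m$ and a
constant $C$ such that
\begin{equation}\label{E11}
\begin{gathered}
G(a)-G(b)=\sum_{j=1}^mQ_j(a,b)(a_j-b_j),\\
|Q_j(a,b)|\le CM_2(a)M_2(b)(1+|a|+|b|)^C.
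\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The mean value inequality for $w\mapsto\Psi_w(b)$ gives
$M_{1/2}(b)^2\le C(1+N_0(b))$. For $1/2<r<R$, the three circles theorem
on complex lines through $b$ gives
$$
M_r(b)\le M_{1/2}(b)M_R(b)^\theta,\qquad
\theta=\frac{\log(2r)}{\log(2R)}.
$$
Since $M_R(b)\le C_Re^{|b|^2}$, a large choice of $R$ proves
\eqref{E10}.

We use Skoda's division theorem \cite{Skoda1972} in the following form.
Let $\phi$ be plurisubharmonic on $\C^{2m}$, let
$y=(y_1,\ldots,y_m)$ and $U$ be entire, and let $\kappa>1$. If
$|U|^2|y|^{-2\kappa(m-1)-2}e^{-\phi}$ is integrable, then
$U=\sum_jQ_jy_j$ with entire $Q_j$ such that
$|Q_j|^2|y|^{-2\kappa(m-1)}e^{-\phi}$ is integrable.

Take $U=G(a)-G(b)$, $y=a-b$, $\kappa(m-1)<m$, and
$$
\phi=2\log M_1(a)+2\log M_1(b)+L\log(1+|a|^2+|b|^2).
$$
This function is continuous and plurisubharmonic. We have
$|U|\le C|y|M_1(a)M_1(b)$, by Cauchy's estimate when $|y|\le1/2$ and
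trivially otherwise. Since $|y|^{-2\kappa(m-1)}$ is locally integrable,
the hypothesis holds for large $L$. The mean value inequality on unit
balls turns the conclusion into the bound in \eqref{E11}.
\end{proof}

Let $Q_j^w(b)$ be the operator $h(D)$ on $\mathcal X$ with symbol
$h(a)=Q_j(w+a,w+b)$. For $w$ in a fixed ball and $r$ sufficiently large,
\eqref{E11} gives
\begin{equation}\label{E12}
|h|_r\le CM_r(b)(1+|b|)^r.
\end{equation}
By Cauchy's formula, $h\in\mathcal M_r$ depends holomorphically on
$(w,b)$. Lemma \ref{L3} and \eqref{E11} give, on $\mathcal X$,
\begin{equation}\label{E13}
\sum_{j=1}^mQ_j^w(b)(D_j-b_j)=\Psi_w(D)-\Psi_w(b)=-\Psi_w(b).
\end{equation}
All operators below belong to the commutative algebra generated by the
operators of Lemma \ref{L3}, so determinants have their usual meaning.

\begin{lemma}\label{L5}
Let $\nu\ge\nu_0$ be a finite measure with compact support in $\C^m$.
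Put
$$
N(b)=\int|\Psi_w(b)|^2\,d\nu(w),\qquad
B_{jk}(b)=\int\overline{\partial_kG(w+b)}\,Q_j^w(b)\,d\nu(w).
$$
Then every $F\in\mathcal X$ satisfies
\begin{equation}\label{E14}
F(0)=\pi^{-m}\int_{\C^m}e^{-|b|^2-N(b)}
\bigl(\det(I+B(b))F\bigr)(\overline b)\,dA(b).
\end{equation}
\end{lemma}

\begin{proof}
Write $\overline\partial_k=\partial/\partial\overline{b_k}$. For
$0\le s\le1$, set
$$
\sigma_j=\int\overline{\Psi_w(b)}\,Q_j^w(b)\,d\nu(w),\qquad
A=I+sB,\qquad
E=e^{-|b|^2-sN(b)}\tau_{\overline b}.
$$
The symbols of $\sigma_j$ and $B_{jk}=\overline\partial_k\sigma_j$ are
smooth functions of $b$ with values in some $\mathcal M_r$. By
\eqref{E2} and \eqref{E8}, products of these operators applied to $F$
may be differentiated by Leibniz's rule. Equation \eqref{E13} gives
$\sum_j\sigma_j(D_j-b_j)=-N$. This identity and its
$\overline\partial_k$ derivative yield
\begin{equation}\label{E15}
\partial_sE=E\sum_j\sigma_j(D_j-b_j),\qquad
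\overline\partial_kE=E\sum_jA_{jk}(D_j-b_j).
\end{equation}

Let $A^\sharp$ be the adjugate matrix of $A$. Since
$A_{jk}=\overline\partial_k(\overline{b_j}+s\sigma_j)$, equality of mixed
derivatives gives the cofactor identity
$\sum_k\overline\partial_kA^\sharp_{kj}=0$. We also have
$AA^\sharp=(\det A)I$ and
$\partial_s\det A=\sum_{j,k}A^\sharp_{kj}B_{jk}$. Combining these facts
with \eqref{E15}, we obtain
\begin{equation}\label{E16}
\partial_s(E\det A)=\sum_k\overline\partial_kY_k,\qquad
Y_k=E\sum_jA^\sharp_{kj}\sigma_j.
\end{equation}

For large $r$, both $\Psi_w(b)$ and $\partial_kG(w+b)$ are bounded by
$CM_r(b)$ on the support of $\nu$. By \eqref{E10} and \eqref{E12}, the
symbol $h$ of any $\sigma_j$ or $B_{jk}$ therefore satisfies
\begin{equation}\label{E17}
|h|_r\le C(1+N_0(b))e^{|b|^2/(4m)}.
\end{equation}
Apply \eqref{E8} at most $m$ times, and use $N_0\le N$ and
$|U(\overline b)|\le p_0(U)e^{|b|^2/2}$. Since $(1+x)^me^{-x}$ is
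bounded for $x\ge0$, we find
$$
|(E\det A\,F)(0)|\le Ce^{-|b|^2/4},\qquad
|(Y_kF)(0)|\le Cs^{-1}e^{-|b|^2/4},
$$
with $C$ independent of $s$ and $b$.

Apply \eqref{E16} to $F$, evaluate at $0$, and integrate over
$s_0\le s\le1$ and $|b|\le R$, where $s_0>0$. The boundary term tends to
zero as $R\to\infty$. Thus $\int(E\det A\,F)(0)\,dA(b)$ is constant for
$0<s\le1$. By dominated convergence it equals its value at $s=0$, which
is
$$
\int_{\C^m}e^{-|b|^2}F(\overline b)\,dA(b)=\pi^mF(0).
$$
Taking $s=1$ proves \eqref{E14}.
\end{proof}

We can now use the freedom in the kernel parameter.

\begin{proposition}\label{P2}
There are $w_1,\ldots,w_m\in\C^m$ with the following property. Put
$$
Z=\{b\in\C^m:\Psi_{w_1}(b)=\cdots=\Psi_{w_m}(b)=0\},\qquad
\Delta(b)=\det\bigl(Q_j^{w_l}(b)\bigr)_{l,j}.
$$
If $F\in\mathcal X$ and $\Delta(b)F=0$ for every $b\in Z$, then $F=0$.
\end{proposition}

\begin{proof}
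Choose $v_1,\ldots,v_m$ such that the vectors $\nabla G(v_l)$ are
linearly independent, and put $\Phi(b)=(G(v_l+b))_{l\le m}$. Then $\Phi$
maps every neighborhood of $0$ onto a set with nonempty interior. Let
$\lambda$ be the image of the finite measure $e^{-|b|^2/16}\,dA(b)$
under $\Phi$. By the Hardy--Littlewood maximal theorem,
$$
\sup_{\rho>0}\rho^{-2m}\lambda(\{y:|y-c|<\rho\})<\infty
$$
for almost every $c\in\C^m$. Fix $u$ such that this holds for
$c=\Phi(u)$, and put $w_l=v_l+u$. Then $Z=\{b:\Phi(u+b)=c\}$.
Integration in $\rho$ shows that
$t^m\int e^{-t|y-c|^2}\,d\lambda(y)$ is bounded for $t>0$. Since
$e^{-|b|^2/8}\le Ce^{-|u+b|^2/16}$, the measures
$$
d\lambda_t(b)=t^me^{-t|\Phi(u+b)-c|^2}e^{-|b|^2/8}\,dA(b)
$$
have uniformly bounded mass. As $t\to\infty$, their mass on each compact
set disjoint from $Z$ tends to zero.

Apply Lemma \ref{L5} with $\nu=\nu_0+t\sum_l\delta_{w_l}$. Then
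$$
N(b)=N_0(b)+t|\Phi(u+b)-c|^2,\qquad B=B^0+tB^1,
$$
where $B^0,B^1$ do not depend on $t$ and
$\det B^1=\overline{\det\Phi'(u+b)}\,\Delta(b)$. Expanding the
determinant in \eqref{E14} gives
\begin{equation}\label{E18}
F(0)=\sum_{j=0}^mt^{j-m}\int_{\C^m}\theta_j\,d\lambda_t,
\end{equation}
with continuous functions $\theta_j$ independent of $t$. The symbols of
the entries of $B^0$ and $B^1$ satisfy \eqref{E17}, and each $\theta_j$
contains the factor $e^{-N_0}$. Hence
$|\theta_j(b)|\le Ce^{-|b|^2/8}$.

The terms with $j<m$ in \eqref{E18} tend to zero as $t\to\infty$. The
function $\theta_m$ contains the factor $(\Delta(b)F)(\overline b)$, so
it vanishes on $Z$. For each $\varepsilon>0$, the set
$\{|\theta_m|\ge\varepsilon\}$ is therefore compact and disjoint from
$Z$. It follows that the term with $j=m$ also tends to zero, and
$F(0)=0$. Every translate of $F$ satisfies the same hypotheses, so
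$F=0$.
\end{proof}

\section{Semi-commuting and commuting pairs}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $G=g^*$ and $\Gamma=\Per(G)$. By Lemma \ref{L1}, condition
(\ref{T1a}) says that $f\in\mathcal X$. Condition (\ref{T1b}) says that
$\tau_\ell f=f$ for every $\ell\in\Gamma^\perp$.

Assume (\ref{T1a}). If $G$ is constant, then $\Gamma^\perp=\{0\}$ and
(\ref{T1b}) holds. Otherwise, a unitary change of variables, which
preserves both conditions, arranges that
$$
\{v:v\cdot\nabla G\equiv0\}=\{0\}\times\C^{n-m}
$$
with $m\ge1$. This is the setting of Section \ref{S4}, and
$\Gamma^\perp\subseteq\C^m$. Take $Z$ and $\Delta$ from Proposition
\ref{P2}. For $b\in Z$, \eqref{E13} gives
$\sum_jQ_j^{w_l}(b)(D_j-b_j)=0$ for every $l$. Multiplication by the
adjugate matrix shows that $F_b=\Delta(b)f$ satisfies
$$
(D_j-b_j)F_b=0,\qquad 1\le j\le m.
$$
Thus $F_b$ is $e_b$ times a function of the last $n-m$ variables. Since
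$F_b\in\mathcal X$, formula \eqref{E3} and Fubini's theorem give
$$
0=\Psi_w(D)F_b=\Psi_w(b)F_b,\qquad w\in\C^n.
$$
Either $F_b=0$ or $b\in\Gamma$. In both cases, every
$\ell\in\Gamma^\perp$ satisfies
$$
\Delta(b)(\tau_\ell f-f)=\tau_\ell F_b-F_b=(e^{\ell\cdot b}-1)F_b=0.
$$
Proposition \ref{P2} gives $\tau_\ell f=f$, proving (\ref{T1b}).

Assume (\ref{T1b}). By Lemma \ref{L2} and \eqref{E2}, it suffices to
verify \eqref{E6} for $F=f$ with $G$ replaced by $e_\ell G_0$, where
$\ell\in\Gamma^\perp$ and $G_0$ is invariant under the complex span $V$
of $\Gamma$. Since $\tau_\ell f=f$, \eqref{E3} gives
$$
[\tau_w(e_\ell G_0),\tau_zf]
=e^{\ell\cdot w}\int_{\C^n}G_0(w+a)f(z+\overline a)\,d\mu(a).
$$
Write $a=a'+a''$ with $a'\in V$ and $a''$ orthogonal to $V$. The first
factor depends only on $a''$. The second depends only on $a'$, because
$\overline{a''}\in\Gamma^\perp$. By the mean value property, the
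integral equals $G_0(w)f(z)$. This proves (\ref{T1a}).

Finally, Lemma \ref{L2} applied to $g$ provides an invertible matrix $S$
with
\begin{equation}\label{E19}
\begin{aligned}
\Per(g)&=(S^*)^{-1}\bigl(\C^{n_1}\times(2\pi i\Z)^{n_2}\times\{0\}\bigr),\\
\Per(g)^\circ&=S\bigl(\{0\}\times\Z^{n_2}\times\C^{n_3}\bigr).
\end{aligned}
\end{equation}
Under (\ref{T1b}), Laurent expansion in the periodic variables gives
(\ref{T1c}). Conversely, under (\ref{T1c}) the first right side in
\eqref{E19} is contained in $\Per(g)$. The second right side then
contains $\Per(g)^\circ$, and it consists of periods of $f$.
\end{proof}

For Theorem \ref{T2}, let $\mathcal R=\C[x_1,\ldots,x_n]$ act on $H(1)$
by $x_j=\partial_j$. We use the classical fact that $H(1)$ is an
injective $\mathcal R$-module, and we recall the reason. The
Fourier--Borel transform identifies $H(1)$ with the dual of
$\mathcal O=\mathcal O(\C^n)$, and $\partial_j$ with the transpose of
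multiplication by $x_j$. An exact sequence
$\mathcal R^l\to\mathcal R^k\to\mathcal R$ induces an exact sequence
$\mathcal O^l\to\mathcal O^k\to\mathcal O$ with closed ranges, by
flatness and Cartan's theorems \cite[Chapter VII]{Hormander1990}. The
dual sequence is exact by the open mapping and Hahn--Banach theorems.
This is Baer's criterion for injectivity.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $G_j=g_j^*$ and
$$
U(z,w)=f_1(z)G_2(w)-f_2(z)G_1(w),\qquad
\Lambda=\sum_{j=1}^n\partial_{z_j}\partial_{w_j}.
$$
As in \cite{LiuQinHuang2026}, consider the Banach space of entire
functions on $\C^{2n}$ with norm
$\sup_\gamma r^{-|\gamma|}|\partial^\gamma U(0)|$. For large $r$, it
contains any given finite set of functions of exponential type, and
$\Lambda$ acts on it with norm at most $nr^2$. For $F,G\in H(1)$,
orthogonality of the monomials gives
$$
[\tau_wG,\tau_zF]
=\sum_\gamma\frac{\partial^\gamma G(w)\,\partial^\gamma F(z)}{\gamma!}
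=e^\Lambda\bigl(F(z)G(w)\bigr).
$$
By \eqref{E1} and \eqref{E5}, condition (\ref{T2a}) is therefore
equivalent to $e^\Lambda U=U$.

Given decompositions of $(f_1,f_2)$ and $(g_1,g_2)$, put
$U_{\alpha\beta}(z,w)=\omega(u_\alpha(z),v_\beta(\overline w))$. Then
$U=\sum U_{\alpha\beta}$. The spans of the values of the first jets of
$u_\alpha$ and $v_\beta$ are orthogonal for $\Omega_{k_{\alpha\beta}}$
exactly when
\begin{equation}\label{E20}
\Lambda U_{\alpha\beta}=2\pi ik_{\alpha\beta}U_{\alpha\beta}.
\end{equation}
Thus (\ref{T2b}) implies $e^\Lambda U=U$. For the converse, we must
construct decompositions satisfying \eqref{E20}.

Assume $e^\Lambda U=U$. Let $\Pi(t)$ be the product of the factors
$t-2\pi ik$ over the integers $k$ with $2\pi|k|\le nr^2$. The entire
function $(e^t-1)/\Pi(t)$ has no zero on the spectrum of $\Lambda$.
Hence
\begin{equation}\label{E21}
\Pi(\Lambda)U=0,
\end{equation}
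which is the eigenfunction criterion of \cite{Bauer2015}.

Let $\mathcal N$ and $\mathcal N'$ be the submodules of $H(1)$ generated
by $f_1,f_2$ and by $G_1,G_2$. We may assume that both are nonzero.
Their tensor product over $\C$ is a space of functions of $(z,w)$
containing $U$. It is a module over
$\mathcal R\otimes\mathcal R=\C[x,y]$, and $\Lambda$ acts on it as
$x\cdot y$. Primary decomposition embeds $\mathcal N$ in a finite direct
sum of quotients $\mathcal N_\alpha$, each with a single associated
prime. By injectivity, the inclusion $\mathcal N\to H(1)$ extends to
this sum. The inclusion is thus a sum of homomorphisms
$\pi_\alpha:\mathcal N\to H(1)$, where $\pi_\alpha$ factors through
$\mathcal N_\alpha$. Define $\mathcal N'_\beta$ and $\pi'_\beta$ in the
same way, and put
$$
u_\alpha=(\pi_\alpha f_1,\pi_\alpha f_2),\qquad
v_\beta=\bigl((\pi'_\beta G_1)^*,(\pi'_\beta G_2)^*\bigr).
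$$
These functions have the required sums, and
$U_{\alpha\beta}=(\pi_\alpha\otimes\pi'_\beta)U$.

Fix $\alpha,\beta$, and let $\mathfrak p,\mathfrak q$ be the associated
primes of $\mathcal N_\alpha,\mathcal N'_\beta$. The module
$\mathcal N_\alpha$ embeds in its localization at $\mathfrak p$ and is
annihilated by a power of $\mathfrak p$. Its intersections with the
submodules $\mathfrak p^j(\mathcal N_\alpha)_{\mathfrak p}$ form a
finite filtration. The quotients are finitely generated torsion-free
$\mathcal R/\mathfrak p$-modules, so they embed in free ones. The same
holds for $\mathcal N'_\beta$. Consequently,
$\mathcal N_\alpha\otimes\mathcal N'_\beta$ has a finite filtration
whose quotients embed in free modules over
$$
\mathcal B=(\mathcal R/\mathfrak p)\otimes_\C(\mathcal R/\mathfrak q).
$$
This ring is an integral domain, because a product of irreducible
complex varieties is irreducible. Every polynomial that is nonzero in
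$\mathcal B$ therefore acts injectively on
$\mathcal N_\alpha\otimes\mathcal N'_\beta$.

At most one factor $x\cdot y-2\pi ik$ of $\Pi(x\cdot y)$ vanishes in
$\mathcal B$. Cancelling the other factors in \eqref{E21}, we see that
the image of $U$ in $\mathcal N_\alpha\otimes\mathcal N'_\beta$ is
annihilated by $x\cdot y-2\pi ik_{\alpha\beta}$ for some integer
$k_{\alpha\beta}$. Since $\pi_\alpha\otimes\pi'_\beta$ factors through
this module, \eqref{E20} follows. Taking $X_\alpha$ and $Y_\beta$ to be
the spans of the values of the first jets proves (\ref{T2b}).
\end{proof}

\begin{remark}\label{R1}
The series in Theorem \ref{T1} may be infinite. For $n=1$ and
$c>2\pi^2$, the theta functions
$$
f(z)=\sum_{k\in\Z}e^{-ck^2+2\pi ikz},\qquad
g(z)=\sum_{k\in\Z}e^{-ck^2+kz}
$$
belong to $\mathcal A$ and satisfy
$T_fT_{\overline g}=T_{f\overline g}$. High powers of these functions
lie outside the Fock space. This is why the determinants in Section
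\ref{S4} are formed from the operators of Lemma \ref{L3} rather than
from their symbols.
\end{remark}

\begin{remark}\label{R2}
For $n\ge2$, Theorem \ref{T2} includes commuting pairs that depend on an
arbitrary function of all the variables. If $\Theta\in H(1)$, then
$\varphi=\partial_1\Theta+\overline{z_1}$ and
$\psi=\partial_2\Theta+\overline{z_2}$ satisfy (\ref{T2b}) with one
summand on each side and $k=0$. The condition on the first jet is
$\partial_2f_1=\partial_1f_2$. The proof of Theorem \ref{T2} uses
exponential type in \eqref{E21}, and we make no claim about commuting
pairs of faster growth.
\end{remark}

\end{document}
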